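\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{cor}[Theo]{Corollary}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\loc}{\textnormal{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}


\begin{document}

\title[A short proof for the axisymmetric Boussinesq system]
{A short proof of global regularity for the axisymmetric Navier-Stokes-Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the global well-posedness theorem of Abidi, Hmidi and Keraani for the three-dimensional Navier-Stokes-Boussinesq system with axisymmetric data. It rests on one energy inequality for the vorticity with the weight $\min(1,\delta/r)$, where $\delta$ is small but fixed. The density enters this inequality only as a square integrable force.
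\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We consider the Boussinesq system with viscosity and without diffusion of the density,
\begin{equation}\label{bs}
\left\{\begin{array}{l}
\partial_t v+v\cdot\nabla v-\Delta v+\nabla p=\rho e_z,\quad (t,x)\in\RR_+\times\RR^3,\\
\partial_t\rho+v\cdot\nabla\rho=0,\\
\Div v=0,\\
v_{|t=0}=v_0,\quad \rho_{|t=0}=\rho_0.
\end{array}\right.
\end{equation}
The unknowns are the velocity $v$, the density $\rho$ and the pressure $p$, and $e_z$ is the vertical unit vector. If the buoyancy $\rho e_z$ is replaced by a given force $f$, we are left with the Navier-Stokes system
\begin{equation}\label{ns}
\left\{\begin{array}{l}
\partial_t v+v\cdot\nabla v-\Delta v+\nabla p=f,\\
\Div v=0,\\
v_{|t=0}=v_0.
\end{array}\right.
\end{equation}
Weak solutions and local strong solutions of \eqref{ns} were constructed by Leray \cite{Leray}. For weak solutions and small data in the case of \eqref{bs}, see Danchin and Paicu \cite{DP}.

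Let $(r,\theta,z)$ be the cylindrical coordinates. In this paper a vector field is called \emph{axisymmetric} if it is invariant under rotations about the axis $(Oz)$ and has no swirl, that is,
$$
v=v^r(r,z)e_r+v^z(r,z)e_z.
$$
Its vorticity is then $\omega=\curl v=\omega_\theta e_\theta$, and an axisymmetric solution of \eqref{ns} satisfies
\begin{equation}\label{vort}
\partial_t\omega+v\cdot\nabla\omega-\Delta\omega=\frac{v^r}{r}\,\omega+\curl f.
\end{equation}
The stretching term disappears from the equation for $\omega_\theta/r$. This observation led Ladyzhenskaya \cite{La} and Ukhovskii and Yudovich \cite{UY} to the global regularity of such flows. A simpler proof was given in \cite{LMNP}, and Abidi \cite{Ab} treated $v_0\in H^{1/2}$ and $f\in L^2_{\loc}(\RR_+;H^\beta)$ with $\beta>\frac14$.

For \eqref{bs}, the $L^2$ estimate of $\omega_\theta/r$ calls for a bound on $\|\rho/r\|_{L^2}$, which is not a conserved quantity. We know three ways around this obstacle. Abidi, Hmidi and Keraani \cite{AHK} follow the support of $\rho$ along the flow and combine its geometry with a pointwise Biot-Savart bound for $v^r/r$. Hmidi and Rousset \cite{HR} dispense with conditions on the support, for $\rho_0\in L^2\cap B^0_{3,1}$ or $\rho_0\in L^2\cap L^q$ with $q>3$. They work with the unknown $\omega_\theta/r-(\Delta+\frac2r\partial_r)^{-1}\frac{\partial_r}{r}\rho$, which requires an $L^p$ theory for this singular operator and the study of a commutator. Houamed and Zerguine \cite{HZ} regard the density as a force. They solve \eqref{ns} for $v_0\in H^{1/2}$ and $f\in L^\beta_{\loc}(\RR_+;L^2)$ with $\beta>4$, by splitting $f$ in frequency, solving a small-data problem for the high frequencies, and estimating a perturbed axisymmetric system for the remainder. All three papers use Besov spaces to complete the proof.

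We shall prove the following statement by energy estimates and the explicit heat kernel.

\begin{Theo}\label{thm1}
Let $v_0\in H^1$ be axisymmetric and divergence free, and let $\rho_0\in L^2\cap L^\infty$ be a function of $(r,z)$.
\begin{enumerate}
\item The system \eqref{bs} has exactly one global solution with
$$
v\in C(\RR_+;H^1)\cap L^1_{\loc}(\RR_+;W^{1,\infty}),\qquad
\rho\in L^\infty_{\loc}(\RR_+;L^2\cap L^\infty).
$$
It is axisymmetric, and for all $t\ge0$
$$
\|v(t)\|_{H^1}^2+\int_0^t\|v(\tau)\|_{H^2}^2\,d\tau\le C_0(1+t)^6,
$$
where $C_0$ depends only on $\|v_0\|_{H^1}$ and $\|\rho_0\|_{L^2}$.
\item If moreover $\omega_0/r\in L^2$ and $\rho_0/r\in L^2$, then $\omega/r\in L^\infty_{\loc}(\RR_+;L^2)$.
\end{enumerate}
\end{Theo}

This contains the main theorem of \cite{AHK}, which we now restate. Let $\Pi_z$ be the orthogonal projection onto $(Oz)$.

\begin{cor}\label{cor1}
Let $v_0\in H^1$ be axisymmetric and divergence free, with $\omega_0/r\in L^2$. Let $\rho_0\in L^2\cap L^\infty$ be a function of $(r,z)$ such that $\supp\rho_0\cap(Oz)=\varnothing$ and $\Pi_z(\supp\rho_0)$ is compact. Then \eqref{bs} has a unique global solution satisfying
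$$
v\in C(\RR_+;H^1)\cap L^1_{\loc}(\RR_+;W^{1,\infty}),
$$
$$
\frac\omega r\in L^\infty_{\loc}(\RR_+;L^2),\qquad
\rho\in L^\infty_{\loc}(\RR_+;L^2\cap L^\infty).
$$
\end{cor}

Indeed, $\supp\rho_0\cap\{r\le1\}$ is compact and misses the axis. So $r$ is bounded from below on $\supp\rho_0$, hence $\rho_0/r\in L^2$, and both parts of Theorem \ref{thm1} apply.

Let us describe the idea. Instead of $\omega/r$ we estimate $m\omega$, where
$$
m=\min(1,\delta/r),\qquad \delta>0.
$$
Outside the cylinder $\{r<\delta\}$ the weight is a multiple of $1/r$, so the stretching term cancels there. Since $m\le1$, the force costs only $\|f\|_{L^2}^2$, whatever the value of $\delta$. What remains is the stretching inside the cylinder, and we show that it is at most
$$
C\delta^{\frac12}\|m\omega\|_{L^2}\times(\text{dissipation}).
$$
The size of the data and of the force does not grow when $\delta$ decreases. Thus for small $\delta$ the usual small-data argument applies to arbitrary data, and the $H^1$ bound follows. As this bound depends on the density only through $\|\rho_0\|_{L^2}$, the solution of \eqref{bs} can be obtained on any time interval from a single application of the contraction principle. The only results on evolution equations that we import are the local $H^1$ theory of \eqref{ns} and the Cauchy-Lipschitz theory of transport. In particular the global regularity of axisymmetric Navier-Stokes flows is not assumed.

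Several ingredients have antecedents. Treating the density as a force is the point of view of \cite{HZ}, the closest work to ours, and measuring the difference of two densities with one negative derivative is done in \cite{AHK}. Regularizations of the weight $1/r$ are a classical way to justify the estimate of $\omega/r$, the regularization being removed at the end; see \cite{LMNP} and \cite[Chapter 10]{LR}. Bounded weights depending on $r$ are used in \cite{FL} for flows of infinite energy. Absorbing the contribution of a thin cylinder into the dissipation is a familiar device in regularity criteria for flows with swirl \cite{LZ,Wei}. Our contribution is to keep the truncation fixed and to close the estimate on $\|m\omega\|_{L^2}$ alone, by means of Proposition \ref{stretch}.

\begin{Rema}
The $H^1$ bound is doubly exponential in \cite{AHK} and exponential in \cite{HR}; algebraic bounds for regular solutions were obtained by Li \cite{Li}. In \cite{HR} the conclusion of part (2) is reached without assuming $\rho_0/r\in L^2$. We do not recover that refinement, which is not needed for Corollary \ref{cor1}.
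\end{Rema}

Section 2 fixes the notation and states the two classical results. Section 3 contains the properties of the weight, and Section 4 the a priori estimates for \eqref{ns}. Theorem \ref{thm1} is proved in Section 5.

\section{Preliminaries}

The letter $C$ denotes absolute constants. Integrals and norms are taken over $\RR^3$ with the Lebesgue measure unless otherwise indicated, and $L^p_TX$ means $L^p([0,T];X)$. The velocity equation is understood in the weak sense, against divergence-free test fields. We recall that $\|\nabla v\|_{L^2}=\|\omega\|_{L^2}$ and $\|\nabla^2v\|_{L^2}=\|\nabla\omega\|_{L^2}$ when $\Div v=0$.

Let $\mathcal H$ be the space of functions $g$ of $(r,z)$ such that $ge_\theta\in H^1(\RR^3)$. It is stable under multiplication by bounded Lipschitz functions of $r$. For $g,h\in\mathcal H$ we have, almost everywhere off the axis,
\begin{equation}\label{cyl}
\begin{aligned}
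\nabla(ge_\theta):\nabla(he_\theta)&=\nabla g\cdot\nabla h+\frac{gh}{r^2},\\
\curl(ge_\theta)&=-\partial_zg\,e_r+\Big(\partial_rg+\frac gr\Big)e_z.
\end{aligned}
\end{equation}
The Sobolev inequality, applied to $|g|=|ge_\theta|\in H^1$, gives $\|g\|_{L^6}\le C\|\nabla g\|_{L^2}$.

If $v\in H^2$ is axisymmetric and divergence free, then $\omega_\theta\in\mathcal H$, and also $v^r\in\mathcal H$ because $v^re_\theta=e_z\wedge v$. Moreover
\begin{equation}\label{axi}
\omega\cdot\nabla v=\frac{v^r}{r}\,\omega,\qquad
\Big|\frac{v^r}{r}\Big|\le|\nabla v|,\qquad
\Delta(v^re_\theta)=\partial_z\omega.
\end{equation}
The first two relations come from $e_\theta\cdot\nabla v=\frac{v^r}{r}e_\theta$. The third follows from $\Delta v=-\curl\omega$ and $e_z\wedge\curl\omega=\nabla(\omega\cdot e_z)-\partial_z\omega=-\partial_z\omega$.

A solution of \eqref{ns} in $C([0,T];H^1)\cap L^2_TH^2$ is called \emph{strong} on $[0,T]$. Here is the standard local existence theorem; see for instance \cite[Chapter 7]{LR}.

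\begin{prop}\label{local}
Let $v_0\in H^1$ be divergence free and $f\in L^2_TL^2$. Then \eqref{ns} has a unique strong solution on $[0,\min(T,T_0)]$, where $T_0>0$ depends only on upper bounds for $\|v_0\|_{H^1}$ and $\|f\|_{L^2_TL^2}$.
\end{prop}

A vector field is axisymmetric exactly when it commutes with the rotations about $(Oz)$ and with the reflections across the planes containing $(Oz)$. By uniqueness, the strong solution is therefore axisymmetric if $v_0$ and $f$ are.

The second result is the Cauchy-Lipschitz theory; see for instance \cite[Chapter 3]{BCD}.

\begin{prop}\label{transport}
Let $u$ be divergence free with $\|u\|_{L^1_TW^{1,\infty}}\le M$. Its flow, defined by
$$
\psi(t,s,x)=x+\int_s^tu(\tau,\psi(\tau,s,x))\,d\tau,
$$
consists of measure-preserving homeomorphisms $\psi(t,s,\cdot)$ with Lipschitz constant at most $e^M$. For $\rho_0\in L^\infty$, the only bounded weak solution of $\partial_t\rho+u\cdot\nabla\rho=0$ with initial value $\rho_0$ is
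$$
\rho[u](t,x):=\rho_0(\psi(0,t,x)).
$$
\end{prop}

In particular $\|\rho[u](t)\|_{L^p}=\|\rho_0\|_{L^p}$ for all $p$. If $u$ is axisymmetric and $\rho_0$ is a function of $(r,z)$, then $\rho[u]e_z$ is an axisymmetric vector field.

\section{Study of the truncated weight}

For $0<\delta\le\infty$ and $g\in\mathcal H$ we set
$$
m=m_\delta=\min(1,\delta/r),\qquad
D_\delta(g)=\|\nabla(mg)\|_{L^2}^2+\Big\|\frac gr\Big\|_{L^2(r<\delta)}^2.
$$
Thus $m_\infty=1$ and $D_\infty(g)=\|\nabla(ge_\theta)\|_{L^2}^2$. The weight is bounded and Lipschitz, and almost everywhere
\begin{equation}\label{weight}
\partial_rm+\frac mr=\frac1r\,\mathbf 1_{r<\delta},\qquad
\frac{m^2}{r^2}-|\nabla m|^2=\frac1{r^2}\,\mathbf 1_{r<\delta}.
\end{equation}

\begin{lem}\label{lem1}
For $g\in\mathcal H$ and $f\in L^2(\RR^3;\RR^3)$ we have
\begin{align}
\int\nabla(ge_\theta):\nabla(m^2ge_\theta)\,dx&=D_\delta(g),\label{coer}\\
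\int f\cdot\curl(m^2ge_\theta)\,dx&\le\|mf\|_{L^2}^2+\frac12D_\delta(g).\label{force}
\end{align}
\end{lem}

\begin{proof}
By \eqref{cyl} and the identity $\nabla g\cdot\nabla(m^2g)=|\nabla(mg)|^2-g^2|\nabla m|^2$, the integrand in \eqref{coer} equals
$$
|\nabla(mg)|^2+\Big(\frac{m^2}{r^2}-|\nabla m|^2\Big)g^2,
$$
and we conclude with \eqref{weight}. Again by \eqref{cyl} and \eqref{weight},
$$
\curl(m^2ge_\theta)=m\Big(-\partial_z(mg)\,e_r+\partial_r(mg)\,e_z+\mathbf 1_{r<\delta}\,\frac gr\,e_z\Big).
$$
The field in parentheses has $L^2$ norm at most $(2D_\delta(g))^{1/2}$, which gives \eqref{force}.
\end{proof}

The next proposition is the key to the paper. The operator that recovers $v^r$ from the vorticity is the same as the one that diffuses the vorticity, so \eqref{coer} serves for both.

\begin{prop}\label{stretch}
There is an absolute constant $K$ such that, for every axisymmetric divergence-free $v\in H^2$ and every $0<\delta<\infty$,
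$$
\int_{r<\delta}\frac{|v^r|}{r}\,|\omega|^2\,dx\le K\delta^{\frac12}\,\|m\omega\|_{L^2}\,D_\delta(\omega_\theta).
$$
\end{prop}

\begin{proof}
We test $\Delta(v^re_\theta)=\partial_z\omega$ against $-m^2v^re_\theta$. Since $m$ does not depend on $z$, \eqref{coer} yields
$$
D_\delta(v^r)=\int m\omega_\theta\,\partial_z(mv^r)\,dx\le\|m\omega\|_{L^2}\,D_\delta(v^r)^{\frac12}.
$$
Hence
\begin{equation}\label{vr}
\|v^r/r\|_{L^2(r<\delta)}\le D_\delta(v^r)^{\frac12}\le\|m\omega\|_{L^2}.
\end{equation}
On the other hand, the definition of $D_\delta$ and the Sobolev inequality give
$$
\|\omega\|_{L^2(r<\delta)}\le\delta\,D_\delta(\omega_\theta)^{\frac12},\qquad
\|\omega\|_{L^6(r<\delta)}\le\|m\omega_\theta\|_{L^6}\le CD_\delta(\omega_\theta)^{\frac12}.
$$
By interpolation,
$$
\|\omega\|_{L^4(r<\delta)}^2\le\|\omega\|_{L^2(r<\delta)}^{\frac12}\|\omega\|_{L^6(r<\delta)}^{\frac32}\le C\delta^{\frac12}D_\delta(\omega_\theta).
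$$
The result follows from this bound, \eqref{vr} and the Cauchy-Schwarz inequality.
\end{proof}

\section{A priori estimates}

This section concerns only the system \eqref{ns}. We fix $T>0$, an axisymmetric divergence-free $v_0\in H^1$ and an axisymmetric force $f\in L^2_TL^2$, and we put
$$
A=1+\|v_0\|_{H^1}^2+2\|f\|_{L^2_TL^2}^2.
$$

\subsection{Weak a priori estimates}

The second inequality below will be used three times: with $\delta$ small and fixed, with $\delta=\infty$, and with $\delta\to0$.

\begin{prop}\label{energy}
Let $v$ be a strong solution of \eqref{ns} on $[0,T']$, with $T'\le T$. Then for $t\le T'$
\begin{equation}\label{en}
\|v(t)\|_{L^2}^2+2\int_0^t\|\nabla v\|_{L^2}^2\,d\tau\le(1+T)A.
\end{equation}
For every $0<\delta\le\infty$, the function $t\mapsto\|m\omega(t)\|_{L^2}^2$ is absolutely continuous and
\begin{equation}\label{main}
\frac{d}{dt}\|m\omega\|_{L^2}^2+D_\delta(\omega_\theta)\le2\int_{r<\delta}\frac{v^r}{r}\,|\omega|^2\,dx+2\|mf\|_{L^2}^2.
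\end{equation}
\end{prop}

\begin{proof}
The energy identity $\frac12\frac d{dt}\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2=\int f\cdot v\,dx$ bounds the left side of \eqref{en} by $(\|v_0\|_{L^2}+\|f\|_{L^1_TL^2})^2$, which is at most $(1+T)A$.

For a strong solution, $v\cdot\nabla v$ and $\partial_tv$ lie in $L^2_{T'}L^2$. So \eqref{vort} holds in $L^2_{T'}H^{-1}$, while $\omega\in L^2_{T'}H^1$. Multiplication by $m$ is bounded on $H^1$ and on $H^{-1}$. Hence $\|m\omega\|_{L^2}^2$ is absolutely continuous, with derivative $2\langle\partial_t\omega,m^2\omega\rangle$, and we may test \eqref{vort} against $m^2\omega$. Using $\Div v=0$ and \eqref{weight}, we find for the nonlinear terms
\begin{align*}
\int\Big(\frac{v^r}{r}\,\omega-v\cdot\nabla\omega\Big)\cdot m^2\omega\,dx
&=\int m\Big(\frac mr+\partial_rm\Big)v^r|\omega|^2\,dx\\
&=\int_{r<\delta}\frac{v^r}{r}\,|\omega|^2\,dx.
\end{align*}
The viscous term and the force are handled by \eqref{coer} and \eqref{force} with $g=\omega_\theta$. This gives \eqref{main}.
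\end{proof}

\subsection{Strong a priori estimates}

We now choose $\delta$ and obtain global bounds.

\begin{prop}\label{global}
The system \eqref{ns} has a unique strong solution on $[0,T]$. It is axisymmetric, and
\begin{equation}\label{H1}
\|v\|_{L^\infty_TH^1}^2+\|v\|_{L^2_TH^2}^2\le C(1+T)^2A^4.
\end{equation}
If in addition $f\in L^1_TL^6$, then
\begin{equation}\label{lip}
\|v\|_{L^1_TW^{1,\infty}}\le C(1+T)^3\big(A^4+\|f\|_{L^1_TL^6}\big).
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{local}, for the first part it suffices to prove the bound \eqref{H1} on every interval $[0,T']\subset[0,T]$ on which a strong solution exists.

\smallskip
{\bf (1)} \emph{The weighted norm.} Define $\delta$ by $4K(\delta A)^{1/2}=1$, and let $m=m_\delta$. As long as $\|m\omega\|_{L^2}^2\le A$, Proposition \ref{stretch} gives
\begin{equation}\label{inner}
2\int_{r<\delta}\frac{|v^r|}{r}\,|\omega|^2\,dx\le\frac12D_\delta(\omega_\theta).
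\end{equation}
Integrating \eqref{main} and using $m\le1$, we then get
\begin{equation}\label{boot}
\|m\omega(t)\|_{L^2}^2+\frac12\int_0^tD_\delta(\omega_\theta)\,d\tau\le\|\omega_0\|_{L^2}^2+2\|f\|_{L^2_TL^2}^2\le A-1.
\end{equation}
The continuous function $\|m\omega(t)\|_{L^2}^2$ starts below $A$, and by \eqref{boot} there is no first time at which it equals $A$. So \eqref{inner} and \eqref{boot} hold on all of $[0,T']$.

\smallskip
{\bf (2)} \emph{The $H^1$ norm.} Outside the cylinder we have $1/r=m/\delta$, and $1/\delta=16K^2A$. By \eqref{boot} and the Sobolev inequality,
\begin{align*}
2\int_{r\ge\delta}\frac{|v^r|}{r}\,|\omega|^2\,dx
&\le\frac2\delta\,\|v\|_{L^3}\|m\omega\|_{L^2}\|\omega\|_{L^6}\\
&\le\frac12\|\nabla\omega\|_{L^2}^2+CA^3\|v\|_{H^1}^2.
\end{align*}
We insert this bound and \eqref{inner} into \eqref{main} written for the weight $m_\infty=1$:
$$
\frac{d}{dt}\|\omega\|_{L^2}^2+\frac12\|\nabla\omega\|_{L^2}^2\le\frac12D_\delta(\omega_\theta)+CA^3\|v\|_{H^1}^2+2\|f\|_{L^2}^2.
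$$
By \eqref{boot} and \eqref{en}, the time integral of the right side is at most $C(1+T)^2A^4$. Together with \eqref{en}, this proves \eqref{H1}.

\smallskip
{\bf (3)} \emph{The Lipschitz norm.} Let $\mathcal P$ be the Leray projector, which is bounded on $L^6$. We have
$$
v(t)=e^{t\Delta}v_0+\int_0^te^{(t-\tau)\Delta}\mathcal P(f-v\cdot\nabla v)(\tau)\,d\tau.
$$
H\"older's inequality for the heat kernel gives $\|\nabla e^{t\Delta}g\|_{L^\infty}\le Ct^{-3/4}\|g\|_{L^6}$. Also $\|v\cdot\nabla v\|_{L^6}\le\|v\|_{L^\infty}\|\nabla v\|_{L^6}\le C\|v\|_{H^2}^2$. Integrating in time, we obtain
$$
\|\nabla v\|_{L^1_TL^\infty}\le CT^{\frac14}\big(\|v_0\|_{H^1}+\|f\|_{L^1_TL^6}+\|v\|_{L^2_TH^2}^2\big).
$$
Since $\|v\|_{L^1_TL^\infty}\le CT^{1/2}\|v\|_{L^2_TH^2}$, the estimate \eqref{lip} follows from \eqref{H1}.
\end{proof}

\section{Proof of the main result}

Let $(v_0,\rho_0)$ be as in Theorem \ref{thm1} and fix $T>0$. Existence and uniqueness both follow from the next stability estimate, in which no symmetry is needed.

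\begin{lem}\label{stab}
For $i=1,2$, let $u_i\in C([0,T];L^2)$ be divergence free, and let $v_i\in C([0,T];H^1)$ solve \eqref{ns} with initial value $v_0$ and force $\rho[u_i]e_z$. Assume that the four fields have norm at most $M$ in $L^1_TW^{1,\infty}$. Then for $t\le T$
$$
\|(v_2-v_1)(t)\|_{L^2}^2\le L\int_0^t\|(u_2-u_1)(\tau)\|_{L^2}^2\,d\tau,
$$
where $L=1+T^2e^{4M}\|\rho_0\|_{L^\infty}^2$.
\end{lem}

\begin{proof}
Write $\rho_i=\rho[u_i]$, $\bar u=u_2-u_1$, $\bar v=v_2-v_1$ and $\bar\rho=\rho_2-\rho_1$. Fix $t$ and $\phi\in C_c^\infty(\RR^3)$, and set $\varphi(s,x)=\phi(\psi_2(t,s,x))$, where $\psi_2$ is the flow of $u_2$. By Proposition \ref{transport},
$$
\partial_s\varphi+u_2\cdot\nabla\varphi=0,\qquad \varphi(t)=\phi,\qquad \|\nabla\varphi(s)\|_{L^2}\le e^M\|\nabla\phi\|_{L^2}.
$$
The function $\varphi$ is compactly supported, with $\nabla\varphi\in L^\infty_tL^\infty$ and $\partial_s\varphi\in L^1_tL^\infty$. It is therefore, by mollification, an admissible test function in
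$$
\partial_s\bar\rho+\Div(\bar\rho\,u_2)=-\Div(\rho_1\bar u),\qquad\bar\rho(0)=0.
$$
We obtain
$$
\Big|\int\bar\rho(t)\,\phi\,dx\Big|=\Big|\int_0^t\!\!\int\rho_1\,\bar u\cdot\nabla\varphi\,dx\,ds\Big|\le N(t)\,\|\nabla\phi\|_{L^2},
$$
where $N(t)=e^M\|\rho_0\|_{L^\infty}\int_0^t\|\bar u\|_{L^2}\,ds$. Since $\bar\rho(t)\in L^2$, the bound extends to all $\phi\in H^1$.

Next, $v_i\otimes v_i\in L^\infty_TL^2$, so $\partial_t\bar v\in L^2_TH^{-1}$ and we may test the equation for $\bar v$ against $\bar v$. This gives
\begin{align*}
\frac12\frac d{dt}\|\bar v\|_{L^2}^2+\|\nabla\bar v\|_{L^2}^2
&=-\int(\bar v\cdot\nabla v_1)\cdot\bar v\,dx+\int\bar\rho\,e_z\cdot\bar v\,dx\\
&\le\|\nabla v_1\|_{L^\infty}\|\bar v\|_{L^2}^2+N\|\nabla\bar v\|_{L^2}.
\end{align*}
As $N$ is nondecreasing, the inequalities of Young and Gronwall yield $\|\bar v(t)\|_{L^2}^2\le e^{2M}TN(t)^2$. We conclude by the Cauchy-Schwarz inequality in time.
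\end{proof}

\noindent\emph{Existence.} Let $u\in L^1_TW^{1,\infty}$ be axisymmetric and divergence free. The force $f=\rho[u]e_z$ is axisymmetric, and
$$
\|f\|_{L^2_TL^2}^2=T\|\rho_0\|_{L^2}^2,\qquad\|f\|_{L^1_TL^6}=T\|\rho_0\|_{L^6}.
$$
Let $\Phi(u)$ be the strong solution of \eqref{ns} on $[0,T]$ with this force, given by Proposition \ref{global}. By \eqref{lip} we have $\|\Phi(u)\|_{L^1_TW^{1,\infty}}\le M$, with a constant $M$ that does not depend on $u$. Hence $\Phi$ maps the set
$$
\mathcal X=\big\{u\in C([0,T];L^2):\ u\text{ axisymmetric},\ \Div u=0,\ \|u\|_{L^1_TW^{1,\infty}}\le M\big\}
$$
into itself. This set contains $0$. It is closed in $C([0,T];L^2)$, by Fatou's lemma and the lower semicontinuity of the $W^{1,\infty}$ norm under $L^2$ convergence. With $L$ as in Lemma \ref{stab}, we give $C([0,T];L^2)$ the equivalent norm
$$
\|u\|_*=\sup_{0\le t\le T}e^{-2Lt}\|u(t)\|_{L^2}.
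$$
Since $L\int_0^te^{4L\tau}d\tau\le\frac14e^{4Lt}$, the lemma gives
$$
\|\Phi(u_2)-\Phi(u_1)\|_*\le\tfrac12\|u_2-u_1\|_*.
$$
So $\Phi$ has a fixed point $v\in\mathcal X$, and $(v,\rho[v])$ solves \eqref{bs} on $[0,T]$. Being in the range of $\Phi$, the field $v$ belongs to $C([0,T];H^1)$ and satisfies \eqref{H1} with $A=1+\|v_0\|_{H^1}^2+2T\|\rho_0\|_{L^2}^2$. This is the bound stated in the theorem.

\medskip
\noindent\emph{Uniqueness.} Let $(v_i,\rho_i)$, $i=1,2$, be solutions on $[0,T]$ in the class of part (1), with the same data. Then $\rho_i=\rho[v_i]$ by Proposition \ref{transport}. Lemma \ref{stab} with $u_i=v_i$ and Gronwall's inequality give $v_1=v_2$, and so $\rho_1=\rho_2$. In particular the solutions built for different values of $T$ agree, and they define a global solution. Part (1) is proved.

\medskip
\noindent\emph{The bound for $\omega/r$.} Assume that $\omega_0/r$ and $\rho_0/r$ belong to $L^2$. The horizontal part of $v$ has length $|v^r|\le r\|\nabla v\|_{L^\infty}$. Gronwall's inequality along a trajectory thus gives $r(\psi(t,0,x))\ge e^{-M}r(x)$ for $t\le T$. As the flow preserves the measure,
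$$
\|\rho(t)/r\|_{L^2}\le e^M\|\rho_0/r\|_{L^2}.
$$
Now let $0<\delta<\infty$ be arbitrary and divide \eqref{main} by $\delta^2$. Since $m/\delta=1/\max(r,\delta)$, the quantity $Y_\delta=\|\omega/\max(r,\delta)\|_{L^2}^2$ satisfies
$$
\frac{d}{dt}Y_\delta\le2\|\nabla v\|_{L^\infty}Y_\delta+2\|\rho/r\|_{L^2}^2.
$$
We apply Gronwall's inequality and let $\delta$ decrease to $0$. By monotone convergence,
$$
\|\omega(t)/r\|_{L^2}^2\le e^{2M}\big(\|\omega_0/r\|_{L^2}^2+2Te^{2M}\|\rho_0/r\|_{L^2}^2\big),\qquad t\le T.
$$
This proves part (2) and completes the proof of Theorem \ref{thm1}.\qed

\end{document}
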